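\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4-1}
\usepackage{bm}
\newcommand{\ket}[1]{\vert #1 \rangle}
\newcommand{\bra}[1]{\langle #1 \vert}
\newcommand{\av}[1]{\langle #1 \rangle}
\newcommand{\wR}{\omega_\text{R}}
\newcommand{\wB}{\omega_\text{B}}
\newcommand{\wz}{\omega_\text{z}}
\newcommand{\EF}{E_\text{F}}
\newcommand{\kF}{k_\text{F}}
\newcommand{\Nd}{N_\text{2D}}
\newcommand{\cE}{\mathcal{E}}
\begin{document}

\title{Exact weak-coupling quantum anomaly of a quasi-two-dimensional Fermi gas}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A quantum anomaly raises the breathing frequency of a two-dimensional Fermi gas above twice the trap frequency. In experiments it competes with the third dimension, which also breaks scale invariance. In this work, we calculate the combined shift exactly to second order in the scattering length, including all levels of an arbitrary axial potential. For a large cloud at zero temperature we show that the third dimension lowers the frequency for every such potential, and always by more than the effective-range model predicts. For harmonic confinement the shift stays positive up to the atom number $\Nd$ at which the second axial level starts to fill. There only $7$--$11\,\%$ of the two-dimensional value is left, compared with $48\,\%$ in the effective-range model. Above $\Nd$ the hydrodynamic shift is negative. We also obtain the dependence on temperature for tight confinement. The results are asymptotically exact on the BCS side and do not extend to the strongly interacting maximum.
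\end{abstract}

\maketitle

A symmetry of a classical theory can be lost when the theory is quantized. Such an \textit{anomaly} occurs for atoms with contact interactions in two dimensions, where renormalization introduces the scattering length $a_\text{2D}$ into an otherwise scale-free problem. In a harmonic trap of frequency $\wR$, scale invariance generates an SO(2,1) symmetry that pins the breathing mode to $\wB=2\wR$ \cite{Pitaevskii1997}. The shift $\delta\wB=\wB-2\wR$ therefore measures the anomaly \cite{Olshanii2010}. For a strictly 2D Fermi gas at zero temperature, shifts of up to $10\,\%$ were predicted \cite{Hofmann2012,Gao2012}.

Holten \textit{et al.} \cite{Holten2018} observed an upward shift of up to $1.3\,\%$, and Peppler \textit{et al.} \cite{Peppler2018} one of about $2.5\,\%$. Both worked near $N/\Nd=0.2$, where $\Nd$ is the largest number of non-interacting atoms per spin state that fits into the lowest axial level. At $N/\Nd\approx0.9$ no significant shift remained \cite{Holten2018}. The attribution to the anomaly in Ref.\ \cite{Holten2018} rests on the premise that the third dimension can only lower the frequency. This premise was supported by the data, by the 3D limit and by results for Bose gases \cite{Merloti2013}. How much of the anomaly is removed by confinement and by temperature was left open.

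The leading explanation of the small shift is the effective range $R_s$ induced by the confinement \cite{Hu2019}. It has been studied with pair fluctuation theory supplemented by Monte Carlo data \cite{Wu2020} and with few-body calculations \cite{Yin2020}. Further axial structure has been included in mean-field, Gaussian fluctuation and dressed-molecule approximations \cite{Toniolo2018,Hu2019,Wu2023}, whose errors are not controlled. Controlled weak-coupling results are available for the strictly 2D shift \cite{Hofmann2012} and for the effective-range correction to the energy \cite{Beane2023}. They require $N\ll\Nd$. The finite-temperature calculations of Refs.\ \cite{Chafin2013,Mulkerin2018} are strictly two-dimensional.

In this work, we start from the three-dimensional Hamiltonian and determine the leading term of $\delta\wB$ in the interaction strength, without expanding in $N/\Nd$. We use the SO(2,1) ladder operators, which have previously given first-order level shifts \cite{Werner2012,Moroz2012,Bekassy2022}. At second order they yield a Ward identity that separates the anomaly from the third dimension. All derivations are given in the supplemental material.

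We set $\hbar=m=k_\text{B}=1$ and consider $N$ atoms per spin state with 3D scattering length $a<0$. The axial potential is confining, bounded below and otherwise arbitrary. It has real eigenfunctions $\phi_\alpha(z)$ and energies $0=\epsilon_0<\epsilon_1<\dots$. The zero-range interaction $V$ scatters two atoms from the lowest level into the channel $(\alpha,\beta)$ with coupling and axial energy
\begin{equation}
g_{\alpha\beta}=4\pi a\int dz\,\phi_\alpha\phi_\beta\phi_0^2,\qquad
\Delta_{\alpha\beta}=\epsilon_\alpha+\epsilon_\beta .
\end{equation}
The expansion parameter is $g\equiv g_{00}$. For harmonic confinement with oscillator length $l_z$ one has $g=\sqrt{8\pi}\,a/l_z$, and $\ln(\kF a_\text{2D})\simeq-2\pi/g$ \cite{Petrov2001}.

Let $\ket{0}$ be a closed-shell ground state of the ideal gas, with density $n(\bm r)$ per spin state and in-plane energy $E_0$. We assume that every axially excited state lies more than $2\wR$ above it. For each channel we define
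\begin{equation}\label{eq:G}
\begin{split}
G_{\alpha\beta}(\tau)&=\sum_{f\in(\alpha,\beta)}|\bra{f}V\ket{0}|^2e^{-\tau D_f},\\
F_{\alpha\beta}(\tau)&=\frac{\sinh^2\wR\tau}{\wR^2}\,G_{\alpha\beta}(\tau),
\end{split}
\end{equation}
where $D_f$ is the in-plane energy of $\ket f$ minus $E_0$. The shift of the internal breathing mode is then
\begin{equation}\label{eq:master}
\frac{\delta\wB}{2\wR}=\frac{1}{2\cE}\Big[A_{00}-\!\!\sum_{(\alpha,\beta)\neq(0,0)}\!\!Z_{\alpha\beta}\Big]+O(g^3),
\end{equation}
with $\cE=E_0-\wR$ and
\begin{equation}\label{eq:AZ}
\begin{split}
A_{\alpha\beta}&=\frac{g_{\alpha\beta}^2}{4\pi}\int d^2r\,n^2,\\
Z_{\alpha\beta}&=\Delta_{\alpha\beta}^2\int_0^\infty\! d\tau\,e^{-\Delta_{\alpha\beta}\tau}\big[F_{\alpha\beta}(\tau)-A_{\alpha\beta}\tau\big].
\end{split}
\end{equation}
The positive term $A_{00}$ is the anomaly. It comes entirely from the short-time singularity of $G_{00}$. The terms $Z_{\alpha\beta}$ contain the third dimension.

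Equation (\ref{eq:master}) holds down to a single pair of atoms. For closed shells the Thomas-Fermi functional gives the exact kinetic energy \cite{Brack2001}, which means $\int d^2r\,n^2=E_0/4\pi$. In the strictly 2D limit we thus find
\begin{equation}\label{eq:finiteN}
\frac{\delta\wB}{2\wR}=\frac{g^2}{32\pi^2}\,\frac{E_0}{E_0-\wR}.
\end{equation}
The last factor equals $2$, $10/9$ and $28/27$ for $2$, $6$ and $12$ atoms. For large $N$ we recover Hofmann's asymptote $1/[8\ln^2(\kF a_\text{2D})]$ \cite{Hofmann2012}.

We now take $N\to\infty$ at fixed $x=\EF/\epsilon_1=\sqrt{N/\Nd}<1$, where $\EF=\wR\sqrt{2N}$. The shift becomes
\begin{equation}\label{eq:Phi}
\frac{\delta\wB}{2\wR}=\frac{g^2}{32\pi^2}\,\Phi(x)+O(g^3),
\end{equation}
with a suppression factor that does not depend on the coupling,
\begin{equation}\label{eq:general}
\Phi=1-\!\sum_{\alpha,\beta>0}\frac{g_{\alpha\beta}^2}{g^2}\,u\Big(\frac{2\EF}{\Delta_{\alpha\beta}}\Big)
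-2\sum_{\beta>0}\frac{g_{0\beta}^2}{g^2}\,v\Big(\frac{2\EF}{\epsilon_\beta}\Big).
\end{equation}
The function
\begin{equation}\label{eq:u}
u(t)=\frac{2\,(1+3\sqrt{1-t}\,)}{(1+\sqrt{1-t}\,)^3}-1
\end{equation}
describes collisions that virtually excite both atoms. The function $v$, given in Eq.\ (\ref{eq:uv}), describes collisions that excite only one. It includes the Pauli blocking of the other atom and the axial deformation by the mean field. These are three-body effects, which a two-body effective range cannot represent. A related failure of coupled-channel models has been found in quasi-1D gases \cite{Gradova2026}. Superfluid hydrodynamics, in which $N\to\infty$ is taken before $g\to0$, leads to the same Eq.\ (\ref{eq:Phi}).

Both $u$ and $v$ vanish at $t=0$, start with slope $3/8$ and are strictly convex. Hence $\Phi$ is strictly decreasing and concave, and for every axial potential
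\begin{equation}\label{eq:bound}
\Phi<1-\tfrac34\,|R_s|\,\EF<1 .
\end{equation}
Here $R_s=-\sum_{(\alpha,\beta)\neq(0,0)}g_{\alpha\beta}^2/(g^2\Delta_{\alpha\beta})$ is the effective range at weak coupling, and the middle expression is what the effective-range model gives at this order. At order $g^2$ and zero temperature, Eq.\ (\ref{eq:bound}) establishes the premise of Ref.\ \cite{Holten2018}: each axial channel lowers the frequency, so an upward shift can only come from $A_{00}$. It also shows that the effective-range model overestimates the shift at every filling.

For harmonic confinement $\epsilon_1=\wz$ and $R_s=-l_z^2\ln2$, in agreement with Ref.\ \cite{Hu2019}. With $c_j=4^{-j}\binom{2j}{j}$ we obtain
\begin{equation}\label{eq:harm}
\Phi(x)=1-\sum_{j\geq1}c_j\Big[\Big(1-\frac{2}{4^j}\Big)u\Big(\frac xj\Big)+\frac{2}{4^j}\,v\Big(\frac xj\Big)\Big].
\end{equation}
Table I lists two-sided bounds on this function. Since $\Phi(1)>0.07$, concavity gives
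\begin{equation}\label{eq:sandwich}
1-0.93\,x<\Phi(x)<1-\tfrac34x\ln2,\qquad 0<x\leq1 .
\end{equation}
The anomaly therefore outweighs the third dimension for all $N<\Nd$, although only narrowly at the end of this range. The rapid loss near $\Nd$ is caused by pairs at opposite points of the Fermi surface, which become resonant with the channel $(1,1)$.

Above $\Nd$, compression transfers atoms into excited axial levels. In zero-temperature hydrodynamics this lowers $\wB$ below $2\wR$ already at order $g^0$. For harmonic confinement and $g\to0$, the shift thus changes sign exactly at $N=\Nd$.

\begin{table}
\caption{\textbf{Fraction of the 2D anomaly that survives in a harmonic confinement.} The intervals are lower and upper bounds on Eq.\ (\ref{eq:harm}), rounded outwards.}
\begin{ruledtabular}
\begin{tabular}{ccc}
$N/\Nd$ & Effective range only & All axial levels, $\Phi$\\
\hline
0.2 & 0.77 & 0.68--0.70\\
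0.5 & 0.63 & 0.45--0.47\\
0.9 & 0.51 & 0.16--0.19\\
$\to1$ & 0.48 & 0.07--0.11
\end{tabular}
\end{ruledtabular}
\end{table}

The Ward identity also holds in a thermal state. For tight confinement, $\EF,T\ll\epsilon_1$, the mean position of the breathing line is given by Eq.\ (\ref{eq:Phi}) with
\begin{equation}\label{eq:T}
\begin{split}
\Phi&=\Theta(T)-|R_s|\frac{N\EF^2}{\cE(T)}+O(\epsilon_1^{-2}),\\
\Theta(T)&=\frac{\int_{-\infty}^{\mu/T}dy\,\ln^2(1+e^y)}{-2\,\text{Li}_3(-e^{\mu/T})}.
\end{split}
\end{equation}
Here $\mu$ and $\cE(T)$ are the chemical potential and energy of the trapped ideal gas. One has $0<\Theta<1$ for all $T>0$. At order $g^2$, temperature therefore reduces the 2D anomaly but cannot reverse it. For $T=0.18\,\EF$ we find $\Theta=0.77$, a loss comparable to that caused by confinement at $N/\Nd=0.2$.

Between $N/\Nd=0.2$ and $0.9$ our zero-temperature shift falls by a factor of about four, whereas the effective-range model gives a factor of $1.5$. This is in line with the disappearance of the shift in Ref.\ \cite{Holten2018}. The comparison is only qualitative, because the second axial level is thermally populated at the larger atom number and the measured maximum lies at $\ln(\kF a_\text{2D})\approx1$. That maximum is outside the range of our expansion, and we do not claim to reproduce its height. A quantitative test requires $\ln(\kF a_\text{2D})\gg1$ or a weakly interacting closed-shell sample.

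To conclude, we have obtained the leading interaction shift of the breathing mode in a quasi-2D Fermi gas with all axial levels included. At this order the third dimension opposes the anomaly for every confining potential, and does so more strongly than its effective range indicates. In a harmonic confinement it removes about nine tenths of the anomaly before the second axial level is occupied. Equation (\ref{eq:harm}) is a parameter-free limit that theories of the strongly interacting quasi-2D gas have to reproduce.

\begin{thebibliography}{99}
\bibitem{Pitaevskii1997} L. P. Pitaevskii and A. Rosch, Phys. Rev. A \textbf{55}, R853 (1997).
\bibitem{Olshanii2010} M. Olshanii, H. Perrin, and V. Lorent, Phys. Rev. Lett. \textbf{105}, 095302 (2010).
\bibitem{Hofmann2012} J. Hofmann, Phys. Rev. Lett. \textbf{108}, 185303 (2012).
\bibitem{Gao2012} C. Gao and Z. Yu, Phys. Rev. A \textbf{86}, 043609 (2012).
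\bibitem{Holten2018} M. Holten, L. Bayha, A. C. Klein, P. A. Murthy, P. M. Preiss, and S. Jochim, Phys. Rev. Lett. \textbf{121}, 120401 (2018).
\bibitem{Peppler2018} T. Peppler \textit{et al.}, Phys. Rev. Lett. \textbf{121}, 120402 (2018).
\bibitem{Merloti2013} K. Merloti, R. Dubessy, L. Longchambon, M. Olshanii, and H. Perrin, Phys. Rev. A \textbf{88}, 061603 (2013).
\bibitem{Hu2019} H. Hu, B. C. Mulkerin, U. Toniolo, L. He, and X.-J. Liu, Phys. Rev. Lett. \textbf{122}, 070401 (2019).
\bibitem{Wu2020} F. Wu, J. Hu, L. He, X.-J. Liu, and H. Hu, arXiv:1906.08578.
\bibitem{Yin2020} X. Y. Yin, H. Hu, and X.-J. Liu, arXiv:1907.10195.
\bibitem{Toniolo2018} U. Toniolo \textit{et al.}, arXiv:1803.07714.
\bibitem{Wu2023} F. Wu, J. Hu, and L. He, arXiv:2305.07210.
\bibitem{Beane2023} S. R. Beane \textit{et al.}, arXiv:2212.05177.
\bibitem{Chafin2013} C. Chafin and T. Sch\"afer, Phys. Rev. A \textbf{88}, 043636 (2013).
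\bibitem{Mulkerin2018} B. C. Mulkerin, X.-J. Liu, and H. Hu, Phys. Rev. A \textbf{97}, 053612 (2018).
\bibitem{Werner2012} F. Werner and Y. Castin, Phys. Rev. A \textbf{74}, 053604 (2006); \textbf{86}, 013626 (2012).
\bibitem{Moroz2012} S. Moroz, arXiv:1202.0584.
\bibitem{Bekassy2022} V. Bekassy and J. Hofmann, arXiv:2111.09893.
\bibitem{Petrov2001} D. S. Petrov and G. V. Shlyapnikov, Phys. Rev. A \textbf{64}, 012706 (2001).
\bibitem{Brack2001} M. Brack and B. P. van Zyl, Phys. Rev. Lett. \textbf{86}, 1574 (2001).
\bibitem{Gradova2026} E. Gradova and F. Chevy, arXiv:2608.02007.
\bibitem{Taylor2012} E. Taylor and M. Randeria, Phys. Rev. Lett. \textbf{109}, 135301 (2012).
\bibitem{Idziaszek2006} Z. Idziaszek and T. Calarco, Phys. Rev. A \textbf{74}, 022712 (2006).
\bibitem{Hofmann2023} J. Hofmann and W. Zwerger, arXiv:2210.10086.
\end{thebibliography}

\cleardoublepage
\setcounter{equation}{0}
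\renewcommand{\theequation}{S\arabic{equation}}

\section*{\large SUPPLEMENTAL MATERIAL}

\section{Ward Identity}
We write $\omega=\wR$ and separate off the in-plane center of mass, which does not feel $V$. Let $H$ be the remaining in-plane Hamiltonian of the ideal gas, $U$ its potential energy and $\mathcal D=\frac12\sum(\bm r\cdot\bm p+\bm p\cdot\bm r)$ the dilation generator of the internal coordinates. The operators
\begin{equation}
L_\pm=\frac{2U-H}{2\omega}\mp\frac i2\mathcal D
\end{equation}
satisfy $[H,L_\pm]=\pm2\omega L_\pm$ and $[L_-,L_+]=H/\omega$. The ground state has $H\ket0=\cE\ket0$ and $L_-\ket0=0$. The normalized breathing state is $\ket1=\sqrt{\omega/\cE}\,L_+\ket0$.

The in-plane factor of $V$ is a 2D delta function, so $i[\mathcal D,V]=-2V$ and $[U,V]=0$. This gives $[L_\pm,V]=-[H,V]/2\omega\pm V$. For $V(\tau)=e^{\tau H}Ve^{-\tau H}$ it follows that
\begin{equation}\label{eq:LV}
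[L_\pm,V(\tau)]=-\frac1{2\omega}\,\partial_\tau\big[e^{\mp2\omega\tau}V(\tau)\big].
\end{equation}

Expand $V(\tau)=\sum_kV_ke^{2k\omega\tau}$. The right side of Eq.\ (\ref{eq:LV}) has no constant term, so $[L_\pm,V_0]=0$. Hence $\ket1$ is an eigenvector of the first-order effective Hamiltonian and has the same first-order energy as $\ket0$, as is known \cite{Bekassy2022}. Should other states stay degenerate with $\ket1$ at first order, our result is the weighted mean position of the split line.

Next let $\Pi$ project on one axial channel. It commutes with $H$ and $L_\pm$. Put $O=V(\tau_1)\Pi V(\tau_2)$ with $\tau=\tau_1-\tau_2>0$, so that all intermediate sums converge. In a stationary state $\av O=G(\tau)$. Applying Eq.\ (\ref{eq:LV}) twice, with $\sigma=2\omega\tau$ and each derivative acting on everything to its right,
\begin{equation}\label{eq:ward}
\begin{split}
\av{[L_-,[O,L_+]]}
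&=-\frac1{4\omega^2}\sum_{i,j=1}^2\partial_{\tau_i}e^{-2\omega\tau_i}\partial_{\tau_j}e^{2\omega\tau_j}G\\
&=2\,\partial_\sigma\big[G\sinh\sigma+(\cosh\sigma-1)\partial_\sigma G\big]\\
&=2\,\partial_\sigma^2\big[(\cosh\sigma-1)G\big]=F''(\tau).
\end{split}
\end{equation}
In the state $\ket0$ the left side equals $(\cE/\omega)(\bra1O\ket1-\bra0O\ket0)$. If $G^{(1)}$ denotes the correlator in the state $\ket 1$, we thus have in every channel
\begin{equation}\label{eq:ward2}
G^{(1)}(\tau)-G(\tau)=\frac\omega\cE\,F''(\tau).
\end{equation}

\section{Second-Order Level Shift}
The second-order energy of a state $\ket i$ with a zero-range interaction is the limit $\tau_0\to0$ of
\begin{equation}\label{eq:RS}
-\sum_{E_f\neq E_i}|V_{fi}|^2\,\frac{e^{-\tau_0(E_f-E_i)}}{E_f-E_i}+b(\tau_0)V_{ii}.
\end{equation}
The last term is the usual subtraction that replaces the bare coupling by $4\pi a$. Its coefficient does not depend on the state. Since $V_{11}=V_{00}$, it drops out of the level spacing.

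We need $G$ at short times. The terms in which both factors of $V$ act on the same pair $(i,j)$ give
\begin{equation}\label{eq:short}
g_{\alpha\beta}^2\,\frac{\omega}{4\pi\sinh\omega\tau}\sum_{i\uparrow,j\downarrow}\av{\delta^2(\bm r_i-\bm r_j)\,e^{\tau h_{ij}}}.
\end{equation}
Here $h_{ij}$ is the oscillator Hamiltonian of the relative motion, and the prefactor contains its propagator at the origin. Terms with two different pairs are Gaussian integrals that are smooth at $\tau=0$. Therefore $F$ is smooth, with $F(0)=0$ and $F'(0)=A_{\alpha\beta}$.

In the channel $(0,0)$, $F$ is a sum of exponentials $e^{-2k\omega\tau}$, and $F''$ has no constant term. The operation in Eq.\ (\ref{eq:RS}) replaces each exponential by its antiderivative at $\tau_0$. By Eq.\ (\ref{eq:ward2}) this channel contributes $(\omega/\cE)F'(\tau_0)\to(\omega/\cE)A_{00}$ to $\delta\wB$.

In all other channels the energy denominators are positive by assumption. Their contribution is $-\omega/\cE$ times
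\begin{equation}\label{eq:Z}
\int_0^\infty\! d\tau\,e^{-\Delta\tau}F''=\Delta^2\!\int_0^\infty\! d\tau\,e^{-\Delta\tau}(F-A\tau)=Z,
\end{equation}
where we integrated by parts twice. The limit $\tau_0\to0$ commutes with the sum over channels. Indeed, $F''_{\alpha\beta}/g_{\alpha\beta}^2$ depends only on which indices vanish, and $\sum g_{\alpha\beta}^2e^{-\Delta_{\alpha\beta}\tau}=O(\tau^{-1/2})$ is integrable. This gives Eq.\ (\ref{eq:master}).

\section{Large Atom Numbers}
For $\omega\to0$ at fixed $x<1$, the integral in Eq.\ (\ref{eq:Z}) is confined to $\tau\lesssim1/(\epsilon_1-\EF)$. Then $F\to\tau^2G$. The excited atom travels a distance of order $\sqrt\tau$, which is small compared with the cloud. We may therefore evaluate $G$ per unit area in a uniform gas with local Fermi momentum $k$ and density $n=k^2/4\pi$.

Let the colliding atoms have momenta $k\bm z_1$ and $k\bm z_2$, with $\bm z_{1,2}$ uniform in the unit disc, and let the first atom leave with momentum $k\bm z_3$. The in-plane energy changes by $k^2\xi$, where
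\begin{equation}
\xi=(\bm z_3-\bm z_1)\cdot(\bm z_3-\bm z_2)=\rho^2-s.
\end{equation}
Here $s=|\bm z_1-\bm z_2|^2/4$ and $\rho$ is the distance of $\bm z_3$ from the midpoint of $\bm z_1$ and $\bm z_2$.

If both atoms are excited, $\bm z_3$ is unrestricted. The Gaussian integral gives
\begin{equation}\label{eq:F2}
F_{\alpha\beta}=\frac{g_{\alpha\beta}^2n^2}{4\pi}\,\tau\,\av{e^{\tau k^2s}},\qquad\alpha,\beta>0 .
\end{equation}

If the first atom stays in the lowest level, it has to leave the disc. We integrate along rays that start at the midpoint and have a uniformly random direction. Let $\zeta$ be the value of $\xi$ at the point where the ray crosses the unit circle. The integral from there to infinity is $\av{e^{-\tau k^2\zeta}}/4\pi\tau$. In addition, the second atom can be excited at fixed momentum by the mean field $g_{0\beta}n$, which adds $g_{0\beta}^2n^3$ to $G$. Together,
\begin{equation}\label{eq:F1}
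F_{0\beta}=F_{\beta0}=\frac{g_{0\beta}^2n^2}{4\pi}\,\tau\,\big[\av{e^{-\tau k^2\zeta}}+\tau k^2\big].
\end{equation}
We have $0\leq s\leq1$. Writing $2\xi=z_3^2+|\bm z_1+\bm z_2-\bm z_3|^2-z_1^2-z_2^2$ at $z_3=1$ shows that $\zeta\geq-1/2$.

With $t=k^2/\Delta$, the local ratio $Z/A$ is $\av{(1-ts)^{-2}}-1$ in the first case and $\av{(1+t\zeta)^{-2}}+2t-1$ in the second. Both are finite, because $x<1$ implies $t<1$ and $t<2$ respectively.

In the trap, $y=k^2/2\EF$ is uniformly distributed over the area of the cloud, and the weight $n^2$ is proportional to $y^2$. The trap average is thus expressed by
\begin{equation}\label{eq:kappa}
\kappa(q)=\int_0^1\!\frac{3y^2\,dy}{(1+qy)^2}=\frac3{q^3}\Big[q+\frac q{1+q}-2\ln(1+q)\Big].
\end{equation}
Using $\cE=4\pi\int d^2r\,n^2$, we arrive at Eqs.\ (\ref{eq:Phi}) and (\ref{eq:general}) with
\begin{equation}\label{eq:uv}
u(t)=\av{\kappa(-ts)}-1,\quad v(t)=\av{\kappa(t\zeta)}+\tfrac32t-1 .
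\end{equation}

\section{Moments and Convexity}
Treating $\bm z_{1,2}$ as complex numbers and expanding binomially,
\begin{equation}\label{eq:smom}
\av{(4s)^l}=\sum_{i=0}^l\frac{\binom li^2}{(i+1)(l-i+1)}=\frac{C_{l+1}}{l+1},
\end{equation}
where $C_l$ are the Catalan numbers. Their generating function gives $\av{(1-ts)^{-2}}=4/(1+\sqrt{1-t})^2$. The integral over $y$ then yields Eq.\ (\ref{eq:u}).

Integrating $l\,(\rho^2-s)^{l-1}d\rho^2$ along the part of each ray inside the disc gives
\begin{equation}
\av{\zeta^l}=\av{(-s)^l}+l\,\av{\xi^{l-1}},
\end{equation}
where $\bm z_3$ is now uniform in the disc. At fixed $|\bm z_3|=r$, the mean of $\xi^l$ is the squared norm of the $l$th moment tensor of $\bm z_3-\bm z_1$. For $l=1,2,3$ this is $r^2$, $r^4+r^2/2+1/8$ and $r^6+3r^4/2+3r^2/4$. The disc averages are $1/2$, $17/24$ and $9/8$. Hence
\begin{equation}\label{eq:zmom}
\av{\zeta^l}=\frac34,\ \frac{53}{48},\ \frac{265}{128},\ \frac{2901}{640}\qquad(l=1,\dots,4).
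\end{equation}

The function $\kappa$ is strictly convex, with $\kappa(0)=1$ and $\kappa'(0)=-3/2$. So $u$ and $v$ are strictly convex and vanish at $t=0$. Their slopes there are $\frac32\av s=\frac38$ and $\frac32(1-\av\zeta)=\frac38$. Both functions therefore increase and exceed $3t/8$. Inserting this into Eq.\ (\ref{eq:general}) gives Eq.\ (\ref{eq:bound}).

To identify $R_s$, note that the second-order vacuum amplitude at relative momentum $p$ contains $\sum g_{\alpha\beta}^2\ln(\Delta_{\alpha\beta}-p^2)/4\pi$. The term linear in $p^2$ is $g^2R_sp^2/4\pi$, in the convention of Refs.\ \cite{Hu2019,Wu2020}. A model that keeps only this term has $u=v=3t/8$.

\section{Hydrodynamic Regime}
We now take $N\to\infty$ first. For a gas with pressure $P$ and total trap energy $E_\text{pot}$, the scaling flow gives \cite{Taylor2012}
\begin{equation}\label{eq:hydro}
\frac{\wB^2}{4\omega^2}=1+\frac{1}{2E_\text{pot}}\int d^2r\,\big(n\,\partial_nP-2P\big).
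\end{equation}
This is a variational upper bound, and its error is of higher order in the integrand.

In terms of the energy density $e$, the integrand is $(n\partial_n-1)(n\partial_n-2)e$. This operator removes all terms proportional to $n^2$, namely the kinetic energy, the mean field and the subtraction in Eq.\ (\ref{eq:RS}). Pairing, and the dilute edge where the gas is strongly coupled, give corrections that are exponentially small in $1/|g|$. What remains is $-\sum_{\alpha\beta}\int_{\tau_0}^\infty d\tau\,e^{-\Delta\tau}G$, with the initial state omitted from $G_{00}$.

By dimensional analysis $G=n^3\mathcal G(n\tau)$ in the uniform gas, so
\begin{equation}
(n\partial_n-1)(n\partial_n-2)G=(\tau\partial_\tau+2)(\tau\partial_\tau+1)G=(\tau^2G)''.
\end{equation}
This is the function $F''$ of Eq.\ (\ref{eq:ward2}) for $\omega\to0$. The integral in Eq.\ (\ref{eq:hydro}) is therefore $A_{00}-\sum Z_{\alpha\beta}$. With $E_\text{pot}=\cE/2$ we recover Eq.\ (\ref{eq:Phi}).

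For $N>\Nd$ and $g\to0$, the pressure is $P=\sum_\alpha(\mu-\epsilon_\alpha)^2/2\pi$, summed over the $M$ locally occupied levels. Then
\begin{equation}
n\,\partial_nP-2P=\frac{(\partial_\mu P)^2}{\partial_\mu^2P}-2P=-\frac M\pi\,\text{Var}(\epsilon_\alpha),
\end{equation}
where the variance is taken over these levels. It is negative wherever $M\geq2$. Since Eq.\ (\ref{eq:hydro}) is an upper bound, $\wB<2\omega$.

\section{Harmonic Confinement}
The interaction leaves the axial center of mass of a pair in its ground state. It populates the relative level $2j$ with weight $c_j$, the ratio of the squared oscillator functions at the origin. The relative creation operator is $(a_1^\dagger-a_2^\dagger)/\sqrt2$, so the $2j$ quanta are shared binomially:
\begin{equation}
\frac{g_{\alpha\beta}^2}{g^2}=\frac{c_j}{4^j}\binom{2j}{\alpha},\qquad\alpha+\beta=2j .
\end{equation}
This gives Eq.\ (\ref{eq:harm}). We write it as $\Phi=1-S-Q$, with
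\begin{equation}
S=\sum_jc_j\,u(x/j),\quad Q=\sum_j\frac{2c_j}{4^j}\,(v-u)(x/j).
\end{equation}

To evaluate $S$ we split $u=3t/8+3t^2/16+u_3(t)$ and use $\sum c_j/j=2\ln2$ and $\sum c_j/j^2=\pi^2/6-2\ln^22$. The remainder $u_3$ has positive Taylor coefficients starting at $t^3$. At $x=1$ the first two terms give $0.6481$, and $u_3$ gives $0.2286$ for $j\leq4$. The bounds $u_3(1/j)\leq(4/j)^3u_3(1/4)$ and $c_j\leq(\pi j)^{-1/2}$ limit the rest to $0.0007$. Hence $S(1)<0.878$.

To bound $v$ we use that the fourth derivative of $\kappa$ is positive and the fifth is negative. By the Hermite remainder formula, the two-point Gauss rule for the distribution of $\zeta$ underestimates $\av{\kappa(t\zeta)}$. The three-point Radau rule with one node at $-1/2$ overestimates it. Both rules are fixed by Eq.\ (\ref{eq:zmom}):
\begin{center}
\begin{tabular}{lll}
\hline
Rule & Nodes & Weights\\
\hline
Gauss & $0.3106$, $1.9827$ & $0.7372$, $0.2628$\\
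Radau & $-0.5$, $0.5469$, $2.2795$ & $0.0794$, $0.7554$, $0.1652$\\
\hline
\end{tabular}
\end{center}

Inserting them into Eq.\ (\ref{eq:kappa}) gives $1.035<v(1)<1.129$ and $0.432<v(1/2)<0.446$, while $u(1)=1$ and $u(1/2)>0.254$. For $j\geq3$, convexity gives $v(1/j)\leq\frac23v(1/2)<0.30$, and these terms have total weight $2(2/\sqrt3-1)-\frac14-\frac3{64}<0.0126$. Thus
\begin{equation}
Q(1)<\tfrac14(0.129)+\tfrac3{64}(0.192)+0.004<0.046,
\end{equation}
and $\Phi(1)>0.07$. The concave function $\Phi$ lies above its chord, which gives the lower bound in Eq.\ (\ref{eq:sandwich}).

Applying the two rules term by term gives the values behind Table I:
\begin{center}
\begin{tabular}{ccc}
\hline
$x^2$ & $S$ & $Q$\\
\hline
0.2 & 0.266 & 0.041--0.045\\
0.5 & 0.472 & 0.065--0.075\\
0.9 & 0.765 & 0.046--0.068\\
1 & 0.877 & 0.018--0.043\\
\hline
\end{tabular}
\end{center}

\section{Temperature Dependence}
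We again expand in $g$ at fixed $N$ before taking $N\to\infty$. Thermally excited axial levels are neglected, since their population is exponentially small in $(\epsilon_1-\mu)/T$. The breathing line now consists of the transitions along all SO(2,1) ladders. Weighted by their linear response strengths, their mean shift is $\av{[L_-,[H^{(2)},L_+]]}/\av{[L_-,L_+]}$, where $H^{(2)}$ is the second-order effective Hamiltonian. Equation (\ref{eq:ward}) holds in any stationary ensemble, so Eq.\ (\ref{eq:master}) applies with thermal averages.

The anomaly term gives $\Theta=4\pi\int d^2r\,n^2/\cE$. Each spin state has local density $n=(T/2\pi)\ln(1+e^y)$ and kinetic energy density $P_\sigma=-(T^2/2\pi)\text{Li}_2(-e^y)$, with $y=(\mu-\omega^2r^2/2)/T$. Since $\cE=4\int d^2r\,P_\sigma$, we obtain $\Theta$ as in Eq.\ (\ref{eq:T}). A filled Fermi disc minimizes the kinetic energy at given density, so $P_\sigma>\pi n^2$ and $\Theta<1$. At high temperature $\Theta\to e^{\mu/T}/4$, consistent with the scaling found in Ref.\ \cite{Chafin2013}.

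For large $\Delta$, Eq.\ (\ref{eq:Z}) gives $Z=F''(0)/\Delta+O(\Delta^{-2})$. The Pauli and mean-field terms in $G$ cancel at $\tau=0$, so they enter $F$ only at order $\tau^3$. Per unit area, $F''(0)=g_{\alpha\beta}^2n^2\av{p^2}/2\pi$, where the mean squared relative momentum is $\av{p^2}=P_\sigma/n$. Therefore
\begin{equation}
\sum Z_{\alpha\beta}\simeq\frac{g^2|R_s|}{2\pi}\int d^2r\,nP_\sigma=\frac{g^2|R_s|N\EF^2}{16\pi^2}.
\end{equation}
In the last step we used $n=\partial_\mu P_\sigma$ and the central value $P_\sigma=N\omega^2/2\pi$. This completes Eq.\ (\ref{eq:T}). At $T=0$ one has $\cE=4N\EF/3$, and the linear term of Eq.\ (\ref{eq:bound}) is recovered.

\section{Two-Atom Check}
For two atoms in a harmonic trap, the in-plane relative energy $(2\nu+1)\omega$ solves \cite{Idziaszek2006}
\begin{equation}
\frac{4\pi}g=\sum_{j\geq0}c_j\big[\psi(j\wz/\omega-\nu)-b_j\big].
\end{equation}
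Here $\psi$ is the digamma function and the subtractions $b_j$ do not depend on $\nu$. Expanding around $\nu=0$ and $\nu=1$ gives
\begin{equation}
\frac{\delta\wB}{2\omega}=\frac{g^2}{16\pi^2}\Big[1-\sum_{j\geq1}\frac{c_j}{j\wz/\omega-1}\Big]+O(g^3).
\end{equation}
The first term is the known 2D value \cite{Hofmann2023}. In our formulation, Eq.\ (\ref{eq:short}) gives $F=A(e^{2\omega\tau}-1)/2\omega$ and hence $Z=2\omega A/(\Delta-2\omega)$. With $\cE=\omega$ and $A_{00}=g^2\omega/8\pi^2$, Eq.\ (\ref{eq:master}) reproduces this expansion term by term.

\end{document}
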